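\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Optimal coefficients for arbitrary moduli}
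\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every modulus $N$ there are lattice rules of
Korobov's form $(1,a,\dots,a^{s-1})$ with discrepancy
$O((\log N)^{s-1}\log\log N/N)$. We also construct, for any
prescribed $N$ and in deterministic time polynomial in $\log N$, a
rank one lattice rule with discrepancy $O((\log N)^{s-1+\ep}/N)$.
Both results rest on a non-divergence estimate for the random walk
which multiplies $a$ by a ratio of two small primes.
\end{abstract}
\maketitle

\section{Introduction}

This paper establishes the existence of optimal coefficients of
Korobov's form for every modulus and in every dimension. We begin
with the notation and the basic notions of the theory of good lattice
points.

Fix $s\geq 2$. For an integer $N\geq 3$, let $U=(\Z/N\Z)^{\times}$.
A vector $\g\in\Z^s$ generates the $N$ points $k\g/N \bmod 1$,
$0\leq k<N$, in the unit cube. The average of a function over these
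points is the rank one lattice rule for its integral.

\begin{defn}
The discrepancy of $\g$ is
\[
D(\g)=\sup_{\Pi}\Big|\frac1N\#\{0\leq k<N : k\g/N \bmod 1\in\Pi\}
-\operatorname{vol}\Pi\Big|,
\]
where $\Pi$ runs over the boxes $\prod[u_i,v_i)\subseteq[0,1)^s$.
The dual lattice and the Zaremba index of $\g$ are
\[
L(\g)=\{\h\in\Z^s:\h\cdot\g\equiv0 \bmod N\},\qquad
\rho(\g)=\min_{\h\in L(\g)\setminus\{0\}}\prod_{i}\max(1,|h_i|).
\]
\end{defn}

The discrepancy controls the integration error for functions of
bounded variation, and the Zaremba index does so for smooth periodic
functions; see \cite{N92} and \cite{DKP}. One speaks of optimal
coefficients when $ND(\g)$ is bounded by a fixed power of $\log N$.
Vectors with $D(\g)\ll(\log N)^s/N$ were shown to exist by Korobov
and Hlawka for prime $N$ (see \cite{Ko}, \cite{Hl}) and by
Niederreiter \cite{N78} for all $N$. For $s\geq3$, the best orders of
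magnitude in the literature are due to Zaremba and Bykovskii.

\begin{thm}\cite{Z}, \cite{By}\label{thm:old}
For every $N\geq3$ there is a vector $\g$ with
$\rho(\g)\gg_s N/(\log N)^{s-1}$, and there is a vector $\g$ with
$D(\g)\ll_s(\log N)^{s-1}\log\log N/N$.
\end{thm}

For $s=2$ more is known, since Zaremba's conjecture has recently been
proved by Shkredov and X.~Zhang; see \cite{Sh} and the references
there.

Theorem \ref{thm:old} is proved by averaging over all $\g$. It leaves
two classical questions unanswered.

The first is whether $\g$ can be taken on the curve
$(1,a,\dots,a^{s-1})$. Korobov introduced these vectors to shorten
the search for $\g$. They also govern the distribution of $s$
consecutive outputs of a linear congruential generator with
multiplier $a$. For prime $N$ the restriction costs only a constant,
because a non-zero polynomial of degree less than $s$ has fewer than
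$s$ roots. For composite $N$ the number of roots can be exponential
in the number of prime factors, and it can be a power of $N$ when the
roots are singular. Larcher and Niederreiter \cite{LN} dealt with
prime powers in dimension three; see also \cite{L85}. We know of no
earlier result covering all moduli in higher dimensions, even with an
unspecified power of $\log N$.

The second question is how to find a good $\g$. The standard method
is the component-by-component search, which in its fast form
\cite{NC} takes on the order of $N\log N$ operations and so is
exponential in the length of the input. The algebraic constructions
of \cite{HW} apply to special $N$, and for $s\geq3$ their discrepancy
bounds lose a power of $N$.

We answer both questions. Fix integers $0=e_1<e_2<\dots<e_s=d$ and
put
\[
\vv(a)=(a^{e_1},\dots,a^{e_s}).
\]
Korobov's form is the case $e_i=i-1$. Our main result is the
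following.

\begin{thm}\label{thm:main}
For every $B>0$ there is a constant $C=C(s,d,B)$ with the following
property. For every $N\geq3$ and $1\leq y\leq(\log N)^B$, all but at
most $C\varphi(N)/y$ of the units $a\in U$ satisfy
\[
\rho(\vv(a))\geq\frac{N}{y(\log N)^{s-1}},\qquad
D(\vv(a))\leq y\,\frac{(\log N)^{s-1}\log\log N}{N}.
\]
\end{thm}

Thus at least half of all multipliers attain both bounds of Theorem
\ref{thm:old}, with constants which do not depend on the
factorization of $N$. For comparison, in the case
$\vv(a)=(1,a^k)$ and general $N$, Larcher \cite{L86} obtained
$ND\ll_k(\log N\log\log N)^2$.

\begin{thm}\label{thm:alg}
Fix $s\geq2$ and $\ep>0$. There is a deterministic algorithm which,
given any $N\geq3$, uses $(\log N)^{O_{s,\ep}(1)}$ bit operations and
returns $\g\in U^s$ with
\[
\rho(\g)\gg_{s,\ep}\frac{N}{(\log N)^{s-1+\ep}},\qquad
D(\g)\ll_{s,\ep}\frac{(\log N)^{s-1+\ep}}{N}.
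\]
If the exponent $s-1+\ep$ is replaced by a larger constant depending
on $s$, then $\g$ can be taken of the form $(1,a,\dots,a^{s-1})$.
\end{thm}

The modulus here is prescribed. It may be prime, and the algorithm
does not need its factorization. The exponent in the running time is
large, and we make no claim of practicality.

We treat Theorem \ref{thm:main} as a problem of metric Diophantine
approximation on a curve. As in the work of Bernik, Kleinbock and
Margulis \cite{BKM}, we separate solutions according to the size of a
derivative, count one kind, and exclude the other by quantitative
non-divergence. We need non-divergence uniformly in $N$ and in the
shape of a box. The unipotent symmetry $a\mapsto a+1$ of Korobov's
curve distorts long thin boxes, so we use the maps $a\mapsto ap/q$
instead, where $p$ and $q$ are primes of size $(\log N)^2$. These
change the shape of a box very little. They nevertheless increase the
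covolume of a typical sublattice, because denominators have to be
cleared. The height functions of Eskin, Margulis and Mozes
\cite{EMM}, \cite{EM} turn this expansion into a measure estimate,
and also into a greedy algorithm.

Section 2 reduces Theorem \ref{thm:main} to two claims. Section 3
states the non-divergence estimate, Section 4 derives the claims from
it, and Section 5 proves it. Theorem \ref{thm:alg} is proved in
Section 6.

\section{Reduction to a first moment estimate}

From now on $m=\lfloor\log_2N\rfloor$. Implied constants may depend
on $s$, $d$ and on parameters declared to be fixed, but never on $N$.
Both theorems are trivial for bounded $N$, so we assume that $N$ is
large. Unless stated otherwise, $\PP$ and $\E$ refer to a uniformly
chosen $a\in U$.

For $\vt\in\Z_{\geq0}^s$ put $|\vt|=t_1+\dots+t_s$ and
\[
B_{\vt}=\{\vx\in\R^s:|x_i|<2^{t_i}\text{ for all }i\},\qquad
\cN_{\vt}(\g)=\#\big(L(\g)\cap B_{\vt}\setminus\{0\}\big).
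\]
The first lemma is a variant of Bykovskii's discrepancy inequality
\cite{By}. We include a proof.

\begin{lemma}\label{lem:disc}
For every $\g\in\Z^s$ and every integer $j\geq1$,
\[
D(\g)\ll j^{s-1}2^{-j}+\sum_{|\vt|\leq j}2^{-|\vt|}\cN_{\vt}(\g).
\]
\end{lemma}

\begin{proof}
Let $\chi(\vx)=\prod\chi_i(x_i)$ be the indicator function of a box,
extended periodically. Selberg's polynomials \cite[Chapter 1]{Mo}
give, for each $k\geq0$, trigonometric polynomials
$S^-_{i,k}\leq\chi_i\leq S^+_{i,k}$ in $x_i$, of degree less than
$2^k$, with $\int(S^+_{i,k}-S^-_{i,k})\leq2^{1-k}$. For $k=0$ we take
the constants $0$ and $1$. Put $\delta_{i,0}=E_{i,0}=1$, and for
$k\geq1$ put
\[
\delta_{i,k}=S^+_{i,k}-S^+_{i,k-1},\qquad
E_{i,k}=(S^+_{i,k}-S^-_{i,k})+(S^+_{i,k-1}-S^-_{i,k-1}).
\]
Then $|\delta_{i,k}|\leq E_{i,k}$,
$|\chi_i-S^+_{i,k}|\leq E_{i,k}$ and $0\leq\chi_i\leq E_{i,0}$.
Write $\delta_{\vt}=\prod\delta_{i,t_i}$ and
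$E_{\vt}=\prod E_{i,t_i}$, and let
\[
G_k=\sum_{t_1+\dots+t_k\leq j}
\delta_{1,t_1}\cdots\delta_{k,t_k}\,\chi_{k+1}\cdots\chi_s .
\]
We have $G_0=\chi$ and $G_s=\sum_{|\vt|\leq j}\delta_{\vt}$.
Summing over $t_k$ in $G_k$ gives
\[
G_{k-1}-G_k=\sum_{t_1+\dots+t_k=j}
\delta_{1,t_1}\cdots\delta_{k-1,t_{k-1}}
(\chi_k-S^+_{k,t_k})\,\chi_{k+1}\cdots\chi_s .
\]
Hence $|\chi-G_s|\leq s\sum_{|\vt|=j}E_{\vt}$.

The functions $\delta_{\vt}$ and $E_{\vt}$ have spectrum in
$B_{\vt}$ and $L^1$ norm $O(2^{-|\vt|})$. The average of
$e^{2\pi i\h\cdot\vx}$ over the points $k\g/N$ is $1$ if
$\h\in L(\g)$ and $0$ otherwise. So the average of either function
differs from its integral by $O(2^{-|\vt|}\cN_{\vt}(\g))$. Since
$\sum_{|\vt|=j}\int E_{\vt}\ll j^{s-1}2^{-j}$, the lemma follows.
\end{proof}

Fix an integer $A\geq s$ and put
$m_0=\lfloor\log_2(Nm^{-A})\rfloor$.

\begin{defn}\label{def:good}
Let $m^{s-1}\leq Z\leq m^A$. We call $\g$ $Z$-good if
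$\cN_{\vt}(\g)=0$ whenever $2^{|\vt|}\leq N/Z$, and
\[
\sum_{|\vt|\leq m}2^{-|\vt|}\cN_{\vt}(\g)\leq
\frac{Z\lceil\log_2m\rceil}{N}.
\]
\end{defn}

Every $\h\in\Z^s$ lies in a box $B_{\vt}$ with
$2^{|\vt|}\leq2^s\prod\max(1,|h_i|)$. Together with Lemma
\ref{lem:disc}, this shows that a $Z$-good vector satisfies
\begin{equation}\label{eq:good}
\rho(\g)\gg N/Z,\qquad D(\g)\ll Z(\log m)/N.
\end{equation}

\begin{lemma}\label{lem:markov}
Let $\g$ be a random vector and $\cG$ an event, on any probability
space. Suppose that
\begin{equation}\label{eq:moment}
\E\Big[1_{\cG}\sum_{|\vt|=j}\cN_{\vt}(\g)\Big]\leq
\kappa\,\frac{2^jm^{s-1}}{N}\qquad(m_0\leq j\leq m).
\end{equation}
Then for $m^{s-1}\leq Z\leq m^A$, the probability that $\g$ is not
$Z$-good is at most $\PP(\cG^c)+O(\kappa m^{s-1}/Z)$.
\end{lemma}

\begin{proof}
Let $j_0=\lfloor\log_2(N/Z)\rfloor$, so that $m_0\leq j_0\leq m$.
Each $B_{\vt}$ with $|\vt|\leq j_0$ lies in one with $|\vt|=j_0$.
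Hence \eqref{eq:moment} with $j=j_0$ takes care of the first
condition in Definition \ref{def:good}. For the second, apply
Markov's inequality to
$1_{\cG}\sum_{j_0<|\vt|\leq m}2^{-|\vt|}\cN_{\vt}(\g)$. Its mean is
$O(\kappa m^{s-1}(\log m)/N)$, since $m-j_0\ll\log m$.
\end{proof}

To prove \eqref{eq:moment} for $\g=\vv(a)$, we freeze $a$ modulo most
of $N$ and let it vary at a bounded number of primes.

\begin{lemma}\label{lem:R}
Fix an integer $K\geq1$. Every large $N$ has a divisor
$R=R_1R_2\geq m^K$ with at most $2K$ distinct prime factors, such
that $R_1$ is squarefree and coprime to $N/R_1$, and $R_2^2\mid N$.
\end{lemma}

\begin{proof}
For $p^k\,\|\,N$ put $q_p=p^{\max(1,\lfloor k/2\rfloor)}\geq p^{k/3}$.
The $q_p$ are distinct integers with product at least $N^{1/3}$.
Those below $\sqrt m$ have product at most $m^{\sqrt m}=N^{o(1)}$, so
the others have product at least $m^K$. Let $R$ be the product of
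$2K$ of these others, or of all of them if there are fewer. Put the
factors with $k=1$ in $R_1$ and the rest in $R_2$.
\end{proof}

Let $M=N/R$. Then $R_2\mid M$ and $\gcd(R_1,MR_2)=1$. For
$\h\in\Z^s$ put $P_{\h}(x)=\sum h_ix^{e_i}$, so that
$\h\in L(\vv(a))$ means $N\mid P_{\h}(a)$. The divisor
\[
\gamma(\h,a)=\gcd(R_1,h_1,\dots,h_s)\cdot\gcd(R_2,P_{\h}'(a))
\]
of $R$ measures how singular the root $a$ is. It depends on $a$ only
modulo $M$.

Put $\Ga=m^{K_0}$. The fixed integers $K_0$ and $K$ will be specified
in \eqref{eq:K}, in terms of $s$, $d$ and $A$. Write
\[
\cN_{\vt}(\vv(a))=\cN^{\geq}_{\vt}(a)+\cN^{<}_{\vt}(a),
\]
according as $\gamma(\h,a)\geq\Ga$ or $\gamma(\h,a)<\Ga$. We shall
prove:

\begin{claim}\label{cl1}
Outside an event of probability $O(m^{-A})$, we have
$\cN^{\geq}_{\vt}(a)=0$ for all $\vt$ with $|\vt|\leq m$.
\end{claim}

\begin{claim}\label{cl2}
There is a set $\cG_0\subseteq U$ with $\PP(\cG_0^c)\ll m^{-A}$ such
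that
\[
\E\Big[1_{\cG_0}\sum_{|\vt|=j}\cN^{<}_{\vt}(a)\Big]\ll
\frac{2^jm^{s-1}}{N}\qquad(m_0\leq j\leq m).
\]
\end{claim}

These claims imply Theorem \ref{thm:main}. Indeed, take $A\geq s+B$.
They give \eqref{eq:moment} with $\kappa\ll1$ and
$\PP(\cG^c)\ll m^{-A}$. Apply Lemma \ref{lem:markov} with
$Z=cym^{s-1}$, where $c>0$ is small enough to absorb the constants in
\eqref{eq:good}. This proves the theorem for $y\geq1/c$. For smaller
$y$ it is vacuous once $C\geq1/c$.

\section{Quantitative non-divergence}

For a set $I$ of indices, $\Z^I$ denotes the group of integer vectors
supported on $I$.

\begin{defn}\label{def:system}
A system $\sigma=(\La,(f_i),(S_i))$ of dimension $n$, where
$1\leq n\leq s$, consists of a lattice $\La$ with
$N\Z^n\subseteq\La\subseteq\Z^n$, distinct integers
$f_1,\dots,f_n\in[-d,d]$, and positive numbers $S_1,\dots,S_n$, such
that
\begin{equation}\label{eq:system}
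[\Z^I:\La\cap\Z^I]\geq\prod_{i\in I}S_i
\quad\text{for all non-empty }I\subseteq\{1,\dots,n\}.
\end{equation}
For $a\in U$ we put
\[
\La(a)=\{\h\in\Z^n:(a^{f_i}h_i)_i\in\La\},\qquad
\lambda_\sigma(a)=\min_{\h\in\La(a)\setminus\{0\}}\ \max_i
\frac{|h_i|}{S_i},
\]
where the powers of $a$ are taken modulo $N$.
\end{defn}

The indices in \eqref{eq:system} are the same for $\La(a)$ as for
$\La$. So a coordinate sublattice of very small covolume would force
$\lambda_\sigma(a)$ to be small for every $a$. The next theorem says
that, up to powers of $\log N$, there is no other obstruction.

\begin{thm}\label{thm:nd}
Let $\beta=1/(4sd+2)$.
\begin{enumerate}
\item For every system $\sigma$ we have
$\E\,\lambda_\sigma(a)^{-\beta}\ll m^{2s}$. In particular,
\begin{equation}\label{eq:nd}
\PP\big(\lambda_\sigma(a)\leq1/Y\big)\ll m^{2s}Y^{-\beta}
\qquad(Y\geq1).
\end{equation}
\item Suppose we are given $N$, a finite list of systems with
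rational $S_i$, and rational weights $w_\sigma\geq0$ with sum $1$.
Then one can find $a\in U$ with
\[
\sum_\sigma w_\sigma\lambda_\sigma(a)^{-\beta}\ll m^{2s}
\]
deterministically, in time polynomial in the length of the input.
\end{enumerate}
The implied constants depend only on $s$ and $d$.
\end{thm}

We postpone the proof to Section 5. Here we deduce an upper bound for
the number of lattice points in a large box, by applying the theorem
to a dual lattice.

For $\gamma\mid Q\mid N$ and $\vc\in U^s$, let
\[
\La^{\vc}_{Q,\gamma}=\Big\{\h\in\Z^s:\sum c_ih_i\equiv0\bmod Q,\quad
\sum e_ic_ih_i\equiv0\bmod\gamma\Big\}.
\]
We omit $\vc$ when all $c_i=1$, and we form
$\La^{\vc}_{Q,\gamma}(a)$ with the exponents $e_i$. Thus
$\h\in\La_{Q,\gamma}(a)$ means that $Q\mid P_{\h}(a)$ and
$\gamma\mid P'_{\h}(a)$.

The index of $\La^{\vc}_{Q,\gamma}\cap\Z^I$ in $\Z^I$ is the order of
the subgroup of $\Z/Q\Z\times\Z/\gamma\Z$ generated by the elements
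$(1,e_i)$, $i\in I$. Each of these has order $Q$, and their
differences are the elements $(0,e_i-e_j)$. Hence
\begin{equation}\label{eq:index}
[\Z^I:\La^{\vc}_{Q,\gamma}\cap\Z^I]\
\begin{cases}
=Q&\text{if }|I|=1,\\
\in[\max(Q,Q\gamma/d),\,Q\gamma]&\text{if }|I|\geq2.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:count}
Let $\gamma\mid Q\mid N$ and $\vc\in U^s$. Let $Y\geq1$ and
$T_1,\dots,T_s\geq1$, and suppose that
$V=\prod T_i\geq(\gamma Y)^{2s}Q$. Then there is a system $\sigma$
such that, whenever $\lambda_\sigma(a)>1/Y$,
\[
\#\{\h\in\La^{\vc}_{Q,\gamma}(a):|h_i|\leq T_i\text{ for all }i\}
\ll V/Q .
\]
If at least two of the $T_i$ are $\geq\gamma Y$, the bound improves
to $V/(Q\gamma)$. For rational $Y$ and $T_i$, the system can be
computed in polynomial time.
\end{lemma}

\begin{proof}
Let $J=\{i:T_i\geq\gamma Y\}$. The hypothesis on $V$ shows that $J$
is non-empty and that $\prod_{i\in J}T_i\geq(\gamma Y)^{s+1}Q$. Put
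$\La_J=\La^{\vc}_{Q,\gamma}\cap\Z^J$. For non-empty $I\subseteq J$,
let $\pi_I$ be the coordinate projection and let
$\Delta_I=[\Z^I:\pi_I\La_J]$.

By \eqref{eq:index}, $\Delta_J\leq Q\gamma$. If $I\neq J$, choose
$j\in J\setminus I$. Solving the first congruence for $h_j$ shows
that $\pi_I\La_J$ contains every vector in $\Z^I$ with
$\sum_{i\in I}(e_i-e_j)c_ih_i\equiv0\bmod\gamma$. So
$\Delta_I\leq\gamma$. In both cases
\begin{equation}\label{eq:proj}
Y^{|I|}\Delta_I\leq\prod_{i\in I}T_i .
\end{equation}

Let $*$ denote the dual lattice. The lattice $N\La_J^*$ lies between
$N\Z^J$ and $\Z^J$. Its intersection with $\Z^I$ is
$N(\pi_I\La_J)^*$, which has index $N^{|I|}/\Delta_I$. By
\eqref{eq:proj},
\[
\sigma=\big(N\La_J^*,\ (-e_i)_{i\in J},\ (NY/T_i)_{i\in J}\big)
\]
is a system. A basis of $N\La_J^*$ can be computed from Hermite
normal forms. Since $N\La_J^*$ is the annihilator of $\La_J$ modulo
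$N$, the lattice which $\sigma$ attaches to $a$ is $N\La_J(a)^*$.
Therefore $\lambda_\sigma(a)>1/Y$ says that $\La_J(a)^*$ has no
non-zero point $\vy$ with $|y_i|\leq1/T_i$ for all $i\in J$.

Assume this, and consider
\[
\phi(\vx)=\prod_{i\in J}
\Big(\frac{\sin(\pi x_i/2T_i)}{\pi x_i/2T_i}\Big)^2 .
\]
This function is non-negative, and it is $\gg1$ when all
$|x_i|\leq T_i$. Its Fourier transform vanishes unless all
$|y_i|\leq1/(2T_i)$. By Poisson summation, its sum over any coset of
$\La_J(a)$ equals $\Delta_J^{-1}\prod_{i\in J}2T_i$.

There are $O(\prod_{i\notin J}T_i)$ choices for the coordinates of
$\h$ outside $J$. For each choice, the remaining coordinates lie in
at most one coset of $\La_J(a)$. So the number of points is
$O(V/\Delta_J)$, and \eqref{eq:index} completes the proof.
\end{proof}

\section{Establishing Claims \ref{cl1} and \ref{cl2}}

We take
\begin{equation}\label{eq:K}
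K_0=2s(3s+A)/\beta,\qquad K=A+1+(4s+1)K_0 .
\end{equation}
Since $R$ has at most $2K$ distinct prime factors, for fixed $\eta>0$
we have
\begin{equation}\label{eq:div}
\sum_{\gamma\mid R}\gamma^{-\eta}\ll1,\qquad
\#\{\gamma\mid R:\gamma<\Ga\}\ll(\log m)^{2K}.
\end{equation}

\begin{proof}[Proof of Claim \ref{cl1}]
It suffices to consider $|\vt|=m$. Fix such a $\vt$ and a divisor
$\gamma\geq\Ga$ of $R$. Put $T_i=2^{t_i}$ and
$Y=(\gamma/d)^{1/s}\geq1$, and note that $\prod T_i\leq N$. Suppose
that a non-zero $\h\in L(\vv(a))\cap B_{\vt}$ has
$\gamma(\h,a)=\gamma$. Then $\h\in\La_{N,\gamma}(a)$.

\emph{Case 1: $T_i\leq N/Y$ for all $i$.} By \eqref{eq:index},
$\sigma=(\La_{N,\gamma},(e_i),(YT_i))$ is a system, and $\h$ shows
that $\lambda_\sigma(a)\leq1/Y$.

\emph{Case 2: $T_j>N/Y$ for some $j$.} Then $\prod_{i\neq j}T_i<Y$.
The vector $(h_i)_{i\neq j}$ is non-zero, for otherwise $N\mid h_j$
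and $0<|h_j|<N$. Eliminating $h_j$ from the two congruences gives
\[
\sum_{i\neq j}(e_i-e_j)a^{e_i}h_i\equiv0\bmod\gamma .
\]
Let $\La\subseteq\Z^{s-1}$ be defined by
$\sum_{i\neq j}(e_i-e_j)x_i\equiv0\bmod\gamma$. All the indices in
\eqref{eq:system} are at least
$\gamma/d=Y^s\geq\prod_{i\neq j}(YT_i)$. So
$\sigma=(\La,(e_i)_{i\neq j},(YT_i)_{i\neq j})$ is a system, and
again $\lambda_\sigma(a)\leq1/Y$.

In both cases $\sigma$ depends only on $\vt$ and $\gamma$. By
\eqref{eq:nd}, such an $\h$ exists with probability
$O(m^{2s}\gamma^{-\beta/s})$. Summing over $\vt$ and $\gamma$ with
\eqref{eq:div}, we obtain $O(m^{3s}\Ga^{-\beta/(2s)})=O(m^{-A})$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl2}]
Let $m_0\leq|\vt|\leq m$ and let $\gamma<\Ga$ divide $R$. We apply
Lemma \ref{lem:count} with $Q=M\gamma$, $Y=\Ga$, $T_i=2^{t_i}$ and
all $c_i=1$. This is allowed, since \eqref{eq:K} gives
\[
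2^{|\vt|}\geq\tfrac12MRm^{-A}\geq\Ga^{4s+1}M .
\]
Let $\cG_0$ be the set of $a$ such that $\lambda_\sigma(a)>1/\Ga$ for
all the resulting systems. There are $O(m^{s+1})$ of them, so
$\PP(\cG_0^c)\ll m^{3s+1}\Ga^{-\beta}\ll m^{-A}$.

Let $\Phi$ be a fibre of the reduction map $U\to(\Z/M\Z)^\times$
which contains an element $a_0\in\cG_0$. The other fibres contribute
nothing to the expectation. Fix $\h$. The number
$\gamma=\gamma(\h,a)$ is constant on $\Phi$, and we write
$\gamma=\gamma_1\gamma_2$ with $\gamma_k\mid R_k$. By the Chinese
remainder theorem, a uniform $a\in\Phi$ consists of a uniform unit
modulo $R_1$ and an independent residue $a_0+Mk$ modulo $MR_2$, with
$k$ uniform modulo $R_2$.

Since $R_2\mid M$,
\[
P_{\h}(a_0+Mk)\equiv P_{\h}(a_0)+MkP'_{\h}(a_0)\bmod MR_2 .
\]
This vanishes for exactly $\gamma_2$ values of $k$ if
$M\gamma_2\mid P_{\h}(a_0)$, and for none otherwise. If $p$ is a
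prime dividing $R_1/\gamma_1$, then $P_{\h}$ is a non-zero polynomial
modulo $p$, so it vanishes on a proportion at most $2d/p$ of the
units. Finally $\gamma_1$ divides $\h$ and is coprime to
$M\gamma_2$. We conclude that
\[
\PP\big(N\mid P_{\h}(a)\ \big|\ a\in\Phi\big)\leq(2d)^{2K}\gamma/R,
\]
and that this probability is zero unless
$\h\in\La_{M\gamma,\gamma}(a_0)$. Summing over $\h$ gives
\begin{equation}\label{eq:fibre}
\E\big[\cN^{<}_{\vt}(a)\ \big|\ a\in\Phi\big]\ll
\sum_{\gamma\mid R,\ \gamma<\Ga}\frac{\gamma}{R}\,
\#\big(\La_{M\gamma,\gamma}(a_0)\cap B_{\vt}\big).
\end{equation}

Suppose first that at least two of the numbers $2^{t_i}$ are
$\geq\Ga^2$. Since $a_0\in\cG_0$, the count in \eqref{eq:fibre} is
$O(2^{|\vt|}/(M\gamma^2))$. By \eqref{eq:div}, the sum is
$O(2^{|\vt|}/N)$.

For the remaining $\vt$ the count is $O(2^{|\vt|}/(M\gamma))$, and
the sum is $O((\log m)^{2K}2^{|\vt|}/N)$. Only $O((\log m)^{s-1})$
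vectors with $|\vt|=j$ are of this kind, and
$(\log m)^{2K+s-1}\ll m^{s-1}$. Summing over $|\vt|=j$ and averaging
over the fibres proves the claim.
\end{proof}

\section{Theorem \ref{thm:nd}}

Fix a system $\sigma$ of dimension $n$, and give $\R^n$ the Euclidean
norm $\|\vx\|^2=\sum(x_i/S_i)^2$. For a rational subspace $W$, let
$\cov_a(W)$ be the covolume of $W\cap\La(a)$ in $W$, with
$\cov_a(0)=1$. We use the standard inequality \cite[Lemma 5.6]{EMM}
\begin{equation}\label{eq:submod}
\cov_a(W\cap W')\cov_a(W+W')\leq\cov_a(W)\cov_a(W').
\end{equation}
If $\dim W=k$ and the primitive vector
$\vw=(w_I)\in\bigwedge^k\Z^n$ represents $W\cap\Z^n$, then
\begin{equation}\label{eq:cov}
\cov_a(W)=[W\cap\Z^n:W\cap\La(a)]\cdot\|\vw\|,\qquad
\|\vw\|^2=\sum_I w_I^2\prod_{i\in I}S_i^{-2}.
\end{equation}
Put
\[
\al_k(a)=\max_{\dim W=k}\cov_a(W)^{-1}\qquad(0\leq k\leq n).
\]
Condition \eqref{eq:system} says that $\cov_a(W)\geq1$ for every
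coordinate subspace $W$. In particular $\al_0=1$ and $\al_n\leq1$. It
also gives $S_i\leq N$, so that
\begin{equation}\label{eq:height}
\max_I|w_I|\leq N^n\cov_a(W),\qquad\al_k(a)\leq N^n .
\end{equation}

Let $X=m^2$, and let $\cP$ be the set of primes in $(X,2X]$ which do
not divide $N$. Then $|\cP|\gg X/\log X$, because $N$ has at most $m$
prime factors. Let $\Theta$ be the set of fractions $p/q$ with
distinct $p,q\in\cP$. We regard these also as elements of $U$. Put
$\omega=(4X)^{2sd}$. The choice of $\beta$ gives
\begin{equation}\label{eq:omega}
\omega^\beta\ll X^{1/2-\beta}.
\end{equation}
For $\theta\in\Theta$ write $W^\theta=\diag(\theta^{-f_i})W$. The
proof rests on the following expansion property.

\begin{lemma}\label{lem:expand}
For all $a\in U$, $\theta\in\Theta$ and rational subspaces $W$,
\[
\omega^{-1}\leq\frac{\cov_{a\theta}(W^\theta)}{\cov_a(W)}\leq\omega .
\]
If $\cov_a(W)<1$, then this ratio is at least $X$ for all but a
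proportion $O(X^{-1/2})$ of the $\theta\in\Theta$.
\end{lemma}

\begin{proof}
Let $\Z_{(N)}$ be the ring of rationals with denominator coprime to
$N$. The group $(W\cap\Z^n)/(W\cap\La(a))$ is killed by $N$, so
tensoring with $\Z_{(N)}$ does not change it. The matrix
$\diag(\theta^{f_i})$ is an automorphism of $\Z_{(N)}^n$. It takes
$\La(a\theta)\otimes\Z_{(N)}$ to $\La(a)\otimes\Z_{(N)}$, and
$W^\theta$ to $W$. Hence the index in \eqref{eq:cov} is the same for
$(a\theta,W^\theta)$ as for $(a,W)$. It remains to compare the
primitive vectors.

Let $f_I=\sum_{i\in I}f_i$. Among the sets $I$ with $w_I\neq0$,
choose $I^+$ with $f_I$ largest and $I^-$ with $f_I$ smallest. Put
$\mu=f_{I^+}-f_{I^-}$, so that $0\leq\mu\leq2sd$. For $\theta=p/q$,
the subspace $W^\theta$ has the integer Pl\"ucker vector $\vw'$ with
\[
w'_I=p^{\,f_{I^+}-f_I}\,q^{\,f_I-f_{I^-}}\,w_I .
\]
Each non-zero coordinate has been multiplied by a divisor of
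$(pq)^\mu$ lying between $X^\mu$ and $(2X)^\mu$. Therefore
$X^\mu\leq\|\vw'\|/\|\vw\|\leq(2X)^\mu$, and the greatest common
divisor of the $w'_I$ divides $(pq)^\mu\leq(4X^2)^\mu$. This proves
the first assertion.

Now let $\cov_a(W)<1$. Then $W$ is not a coordinate subspace. So it
is not invariant under $\diag(\theta^{f_i})$, whose eigenvalues are
distinct, and hence $\mu\geq1$. Suppose that neither $p$ nor $q$
divides $w_{I^+}w_{I^-}$. Then $p\nmid w'_{I^+}$ and
$q\nmid w'_{I^-}$, so $\vw'$ is primitive and the ratio is at least
$X$. By \eqref{eq:height}, $0<|w_{I^+}w_{I^-}|\leq N^{2n}$. This
integer has $O(m/\log X)$ prime factors in $\cP$, which is a
proportion $O(m/X)=O(X^{-1/2})$ of $\cP$.
\end{proof}

We combine the $\al_k$ into a single function, as in \cite{EMM} and
\cite{EM}:
\[
F_\sigma(a)=\sum_{k=0}^nX^{-k(n-k)}\al_k(a)^\beta .
\]
Since $\lambda_\sigma(a)^{-1}\leq\sqrt n\,\al_1(a)$, we have
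\begin{equation}\label{eq:lamF}
\lambda_\sigma(a)^{-\beta}\ll m^{2s}F_\sigma(a).
\end{equation}

\begin{lemma}\label{lem:drift}
There is a constant $C_1=C_1(s,d)$ such that for every $a\in U$,
\[
\frac1{|\Theta|}\sum_{\theta\in\Theta}F_\sigma(a\theta)\leq
C_1X^{-\beta}F_\sigma(a)+s+1 .
\]
\end{lemma}

\begin{proof}
The terms $k=0$ and $k=n$ of $F_\sigma(a\theta)$ are at most $1$. Let
$0<k<n$, and let $W$ attain $\al_k(a)$. By Lemma \ref{lem:expand},
$\al_k(a\theta)\leq\omega\al_k(a)$ for every $\theta$. There are
three cases.

\emph{Case 1: $\al_k(a)\leq1$.} By \eqref{eq:omega}, the $k$-th term
of $F_\sigma(a\theta)$ is at most $X^{-1}\omega^\beta\leq1$.

\emph{Case 2: some $W'\neq W$ of dimension $k$ has
$\cov_a(W')\leq\omega^2\cov_a(W)$.} Put $j=k-\dim(W\cap W')\geq1$. By
\eqref{eq:submod},
\[
\al_k(a\theta)\leq\omega\al_k(a)\leq
\omega^2\big(\al_{k-j}(a)\al_{k+j}(a)\big)^{1/2}.
\]
The mean of $(k-j)(n-k+j)$ and $(k+j)(n-k-j)$ is $k(n-k)-j^2$. So the
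$k$-th term of $F_\sigma(a\theta)$ is at most
$\omega^{2\beta}X^{-j^2}F_\sigma(a)\ll X^{-2\beta}F_\sigma(a)$.

\emph{Case 3: neither of the above holds.} For every $W'\neq W$ of
dimension $k$ and every $\theta$,
\[
\cov_{a\theta}(W'^{\,\theta})\geq\omega^{-1}\cov_a(W')>
\omega\cov_a(W)\geq\cov_{a\theta}(W^\theta).
\]
Thus $W^\theta$ attains $\al_k(a\theta)$. Since $\cov_a(W)<1$, Lemma
\ref{lem:expand} and \eqref{eq:omega} give
\[
\frac1{|\Theta|}\sum_{\theta}\al_k(a\theta)^\beta\ll
\big(X^{-\beta}+X^{-1/2}\omega^\beta\big)\al_k(a)^\beta\ll
X^{-\beta}\al_k(a)^\beta .
\]

Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nd}]
(1) Multiplication by $\theta$ permutes $U$, and
$C_1X^{-\beta}\leq1/2$ for large $N$. Averaging Lemma
\ref{lem:drift} over $a$ therefore gives $\E F_\sigma\leq2(s+1)$. Now
use \eqref{eq:lamF}.

(2) The function $F=\sum w_\sigma F_\sigma$ also satisfies the
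inequality of Lemma \ref{lem:drift}. We can compute $F(a)$ in
polynomial time, up to a factor depending only on $s$. Indeed, the
algorithm of \cite{LLL} returns in polynomial time a basis
$\mathbf b_1,\dots,\mathbf b_n$ of $\La(a)$ such that
$\|\mathbf b_i\|$ is comparable to the $i$-th successive minimum. By
Minkowski's second theorem,
$\al_k(a)\asymp(\|\mathbf b_1\|\cdots\|\mathbf b_k\|)^{-1}$.

List $\Theta$ by trial division; it has at most $m^4$ elements. Start
from $a=1$, and repeatedly replace $a$ by the element $a\theta$ for
which the computed value of $F$ is least. For a constant $C_2$ and
large $N$, each step satisfies
\[
F(a\theta)\leq C_2\big(X^{-\beta}F(a)+1\big)\leq\tfrac12F(a)+C_2 .
\]
By \eqref{eq:height}, $F(1)\leq(s+1)N^s$. After $O(m)$ steps we
therefore have $F(a)\ll1$, and \eqref{eq:lamF} gives the result.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

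\section{Theorem \ref{thm:alg}}

In this section $e_i=i-1$. We begin with the last assertion of the
theorem. Apply Theorem \ref{thm:nd}(2), with equal weights, to the
systems $(\La_{N,1},(e_i),(2^{t_i}))$ with $|\vt|=m$. There are
$O(m^{s-1})$ of them. So the output $a$ satisfies
$\lambda_\sigma(a)\geq2^{-k}$ for all of them, with a positive
integer $k\ll\log m$. Then $\cN_{\vt}(\vv(a))=0$ whenever
$|\vt|\leq m-sk$. Hence $\rho(\vv(a))\gg N2^{-sk}$, and Lemma
\ref{lem:disc} with $j=m-sk$ gives $D(\vv(a))\ll m^{s-1}2^{sk}/N$.
Since $2^{sk}\leq m^{O(1)}$, this is the assertion.

To reach the exponent $s-1+\ep$ we cannot search a fibre as in
Section 4, because for prime $N$ the fibre is all of $U$. Instead we
multiply each coordinate of $\vv(a)$ by two primes of very different
sizes.

Fix an integer $r\geq\max(2,2/\ep)$ and take $A=s$. With fixed
integers $K_1$ and $K_2$ to be chosen, put
\[
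Y_1=m^{K_1},\quad X_1=m^AY_1^{2s},\quad
Y_2=m^{K_2},\quad X_2=m^A(2X_1)^rY_2^{2s}.
\]
For $k=1,2$, let $\cP_k$ be the set of primes in $(X_k,2X_k]$ which
do not divide $N$. Then $|\cP_k|\gg X_k/\log m$. Let $\cB$ be the set
of products of between $1$ and $r$ distinct primes from $\cP_1$. For
$a\in U$ and $\xi=(p_i,q_i)_{i\leq s}$ in
$\Xi=(\cP_1\times\cP_2)^s$, put
\[
\g(\xi)=(p_1q_1a^{e_1},\dots,p_sq_sa^{e_s}).
\]
Let $\g(\xi;i,b)$ be the same vector with $p_iq_i$ replaced by $b$.

\medskip
\emph{Step 1: the choice of $a$.} Consider the quadruples
$(\xi,\vt,i,b)$ with $\xi\in\Xi$, $m_0\leq|\vt|\leq m$ and
$1\leq i\leq s$, in which either $b=q_i$ (the first kind) or
$b\in\cB$ (the second kind). Put $V_{\vt}=4X_1X_22^{|\vt|}$. Let
$\nu(\xi,\vt,i,b)$ be the number of $\h\in L(\g(\xi;i,b))$ with
\[
|h_i|\leq4X_1X_22^{t_i}/b,\qquad|h_k|\leq2^{t_k}\quad(k\neq i).
\]
Each of these bounds is at least $1$. Their product $V_{\vt}/b$ is at
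least $Y_1^{2s}N$ for the first kind, and at least $Y_2^{2s}N$ for
the second. So Lemma \ref{lem:count} applies with $Q=N$, $\gamma=1$,
$c_i=b$ and $c_k=p_kq_k$ for $k\neq i$. It attaches to each quadruple
a system $\sigma$, independent of $a$, such that
\begin{equation}\label{eq:regular}
\nu(\xi,\vt,i,b)\leq C_3\frac{V_{\vt}}{bN}
\end{equation}
unless $\lambda_\sigma(a)\leq1/Y_1$ (first kind) or
$\lambda_\sigma(a)\leq1/Y_2$ (second kind). Here $C_3=C_3(s)$.

Spread weight $1/2$ uniformly over the quadruples of each kind, and
let $a$ be the output of Theorem \ref{thm:nd}(2). Then
\eqref{eq:regular} fails for a proportion $O(m^{2s}Y_1^{-\beta})$ of
the first kind and $O(m^{2s}Y_2^{-\beta})$ of the second.

Let $\cG$ be the set of $\xi$ all of whose quadruples satisfy
\eqref{eq:regular}. Each $\xi$ occurs in $O(m^s)$ quadruples of the
first kind and $O(m^sX_1^r)$ of the second. Hence
\[
|\Xi\setminus\cG|/|\Xi|\ll m^{3s}\big(Y_1^{-\beta}+
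X_1^rY_2^{-\beta}\big).
\]
We choose first $K_1$ and then $K_2$ so large that this is $O(1/m)$.

\medskip
\emph{Step 2: the first moment over $\xi$.} Now let $\xi$ be uniform
in $\Xi$. Fix $\vt$ with $m_0\leq|\vt|\leq m$, and fix $i$. Let
$\cN_{\vt,i}(\xi)$ be the number of $\h\in L(\g(\xi))\cap B_{\vt}$
with $h_i\neq0$. Condition on the pairs $(p_k,q_k)$ with $k\neq i$.
Then $\nu(\xi,\vt,i,b)$ depends only on $b$. We may assume that some
choice of $(p_i,q_i)$ gives an element of $\cG$, so that
\eqref{eq:regular} holds for all $b\in\cB$. Let $\cP_2'$ be the set
of $q\in\cP_2$ for which \eqref{eq:regular} holds with $b=q$.

Let $H$ be the set of $\h\in L(\g(\xi;i,1))$ with
\[
0<|h_i|\leq4X_1X_22^{t_i},\qquad|h_k|\leq2^{t_k}\quad(k\neq i).
\]
At most $\nu(\xi,\vt,i,b)$ elements of $H$ have $b\mid h_i$, as one
sees on dividing $h_i$ by $b$. For $\h\in H$, let $u(\h)$ and $v(\h)$
be the numbers of prime divisors of $h_i$ in $\cP_1$ and in $\cP_2'$
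respectively. Then $v(\h)\ll m$ and
$u(\h)^r\ll\#\{b\in\cB:b\mid h_i\}$. So \eqref{eq:regular} gives
\[
\sum_{H}v\ll\frac{V_{\vt}}{N}\sum_{q\in\cP_2}\frac1q
\ll\frac{V_{\vt}}{N},\qquad
\sum_{H}u^r\ll\frac{V_{\vt}}{N}\sum_{b\in\cB}\frac1b
\ll\frac{V_{\vt}}{N}.
\]
By H\"older's inequality,
\[
\sum_Huv\leq\Big(\sum_Hv\Big)^{1-1/r}\Big(\sum_Hu^rv\Big)^{1/r}
\ll m^{1/r}\frac{V_{\vt}}{N}.
\]

Multiplying $h_i$ by $p_iq_i$ maps the vectors counted by
$\cN_{\vt,i}(\xi)$ injectively to elements of $H$ whose $i$-th
coordinate is divisible by $p_iq_i$. Moreover $\xi\in\cG$ implies
$q_i\in\cP_2'$. The conditional expectation of
$1_{\cG}\cN_{\vt,i}$ is therefore at most
\[
\frac{1}{|\cP_1||\cP_2|}\sum_Huv\ll
m^{1/r}(\log m)^2\,\frac{2^{|\vt|}}{N}.
\]
Summing over $i$ and $\vt$, we find that $\g(\xi)$ satisfies
\eqref{eq:moment} with $\kappa\ll m^{1/r}(\log m)^2$.

\medskip
\emph{Step 3: the search.} Put $Z=\lfloor m^{s-1+2/r}\rfloor$. By
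Lemma \ref{lem:markov}, the proportion of $\xi\in\Xi$ for which
$\g(\xi)$ is $Z$-good tends to $1$ as $N\to\infty$. In fixed
dimension, the lattice points in a rational polytope can be counted
in polynomial time \cite{Ba}. So we can decide in time $m^{O(1)}$
whether a given vector is $Z$-good. The algorithm runs through $\Xi$
and returns the first $Z$-good $\g(\xi)$.

The primes involved, the set $\Xi$ and the list of systems in Step 1
all have size $m^{O(1)}$, so the total running time is $m^{O(1)}$.
Since $2/r\leq\ep$, \eqref{eq:good} gives
$\rho(\g(\xi))\gg N/m^{s-1+\ep}$ and
$D(\g(\xi))\ll m^{s-1+\ep}(\log m)/N$. Running the algorithm with
$\ep/2$ in place of $\ep$ absorbs the factor $\log m$ and proves
Theorem \ref{thm:alg}. \qed

\section{Conclusion and Open Questions}

Restricting to Korobov's form loses nothing in the order of magnitude
of Theorem \ref{thm:old}, whatever the modulus. For $s\geq3$ it is
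expected that the factor $\log\log N$ can be removed for every $N$.
This would probably require rare multipliers, which a first moment
argument does not detect.

Lemma \ref{lem:expand} uses the fact that $\vv(a)$ is the orbit of a
torus. It would be interesting to know whether Theorem
\ref{thm:main} holds for $(1,P_1(a),\dots,P_{s-1}(a))$, where
$1,P_1,\dots,P_{s-1}$ are arbitrary linearly independent integer
polynomials. The square of a large prime is the first modulus to
consider.

Finally, we do not know whether the $\ep$ in Theorem \ref{thm:alg}
can be removed, up to the factor $\log\log N$. Nor do we know whether
the exponent $s-1+\ep$ can be reached in deterministic polynomial
time by a vector of Korobov's form when $N$ is prime.

\end{document}
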